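\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Mult}{Mult}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Interpolation in complete Pick spaces\\ by diagonal dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aleman, Hartz, McCarthy and Richter that a separated sequence which generates a Carleson measure is interpolating for the multiplier algebra of a complete Pick space. The Grammian is bounded from below by an explicit diagonally dominant matrix. The argument needs neither the Marcus--Spielman--Srivastava theorem nor the column-row property, and it yields explicit constants.
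\end{abstract}

\section{Introduction}

Throughout, $\cH$ is a Hilbert space of functions on a set $X$, with reproducing kernel $k(z,w)=k_w(z)$ and $k(z,z)>0$ for all $z$. Its multiplier algebra is denoted by $\Mult(\cH)$. We put
\[
d(z,w)=\sqrt{1-\frac{|k(z,w)|^2}{k(z,z)k(w,w)}},\qquad z,w\in X,
\]
and consider three conditions on a sequence $(\lambda_i)$ in $X$.
\begin{itemize}
\item[(IM)] For each $(w_i)\in\ell^\infty$, some $\varphi\in\Mult(\cH)$ satisfies $\varphi(\lambda_i)=w_i$ for all $i$.
\item[(S)] There is $\varepsilon>0$ such that $d(\lambda_i,\lambda_j)\ge\varepsilon$ whenever $i\ne j$.
\item[(C)] There is $C>0$ such that $\sum_i |h(\lambda_i)|^2/\|k_{\lambda_i}\|^2\le C\|h\|^2$ for all $h\in\cH$.
\end{itemize}

The interpolation property (IM) always implies the separation condition (S) and the Carleson measure condition (C); see \cite[Chapter 9]{AM02}. The converse is due to Carleson \cite{Car} for the Hardy space, and to Bishop \cite{Bis} and Marshall and Sundberg \cite{MS} for the Dirichlet space. B\"oe \cite{Boe} obtained it for complete Pick kernels under an additional hypothesis on the Grammian. The general case was settled by Aleman, Hartz, McCarthy and Richter \cite[Theorem 1.1]{AHMR}. The purpose of this note is to give an elementary proof of their theorem, in the following quantitative form.

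\begin{theorem}\label{main}
Let $k$ be an irreducible complete Pick kernel, and let $(\lambda_i)$ satisfy {\rm(S)} and {\rm(C)} with constants $\varepsilon$ and $C$. Then {\rm(IM)} holds. More precisely, whenever $\sup_i|w_i|\le1$, there is a multiplier $\varphi$ with $\varphi(\lambda_i)=w_i$ for all $i$ and
\[
\|\varphi\|_{\Mult(\cH)}\le M:=3Ce^{C/\varepsilon^2}.
\]
\end{theorem}

The proof in \cite{AHMR} splits the sequence into finitely many interpolating sequences by means of the Marcus--Spielman--Srivastava theorem \cite{MSS}. It then reassembles the pieces using row and column multipliers from \cite[Theorem 9.46]{AM02}. As observed in \cite{AHMR}, the splitting is unnecessary if bounded column multipliers have bounded transposes. Hartz \cite{Har} established this column-row property for all complete Pick spaces, and so obtained the simplest earlier proof that we know of. His argument is an induction modeled on the Schur algorithm. It uses automorphisms of the ball in both domain and range, Leech's factorization theorem, and a result of Jury and Martin. A further proof follows from the work of Chalmoukis, Dayan and Hartz \cite{CDH}, which again rests on \cite{MSS}.

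The proof below uses no vector-valued interpolation or factorization. Given the standard form of a complete Pick kernel, its tools are the Schur product theorem, Gershgorin's theorem and the scalar Pick property. The task is to bound the Grammian $G$ from below. For $t>0$ we write down a matrix $F$ such that $G\ge G\circ F$, where $\circ$ is the entrywise product. The diagonal entries of $F$ are at least of order $t$, while $|F_{ij}|\le t^2|G_{ij}|^2$ for $i\neq j$. So $G\circ F$ is diagonally dominant when $t$ is small.

The matrix $F$ comes from a Blaschke product whose zeros have been moved slightly off the sequence (Remark \ref{geometry}), and this idea has antecedents. Earl \cite{Earl} proved Carleson's theorem with Blaschke products having perturbed zeros, although he chose the zeros so as to solve the interpolation problem itself. Agler and McCarthy \cite[Theorem 9.43]{AM02} used a product with one factor for each point to deduce strong separation from (S) and (C). Damping by reproducing kernels is familiar from Jones's interpolation formula \cite{Jon}. The passage from bounds on $G$ to multipliers is due to Marshall and Sundberg and to Bishop. What appears to be new is the choice of perturbation in Lemma \ref{factor} and the resulting proof of Proposition \ref{lower}.

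\section{Background}

\subsection{Complete Pick kernels}

A function $\varphi$ on $X$ is a multiplier of norm at most $M$ if and only if the kernel $(M^2-\varphi(z)\overline{\varphi(w)})k(z,w)$ is positive semi-definite. In particular, such functions are bounded by $M$, and they form a closed set in the topology of pointwise convergence. By Tychonoff's theorem, closed balls of $\Mult(\cH)$ are therefore compact in that topology.

The kernel $k$ has the \emph{Pick property} if, for distinct $\lambda_1,\dots,\lambda_n\in X$, scalars $w_1,\dots,w_n$ and $M>0$, the condition
\begin{equation}\label{pick}
\big[(M^2-w_i\overline{w_j})\,k(\lambda_i,\lambda_j)\big]_{i,j=1}^n\ge0
\end{equation}
guarantees a multiplier of norm at most $M$ that takes the value $w_i$ at $\lambda_i$ for each $i$. It is a \emph{complete Pick kernel} if the analogous statement holds for matrix-valued data of every size. It is \emph{irreducible} if there is no partition of $X$ into nonempty sets $X_1,X_2$ with $k=0$ on $X_1\times X_2$.

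We use the standard description of these kernels, due to McCullough, Quiggin, and Agler and McCarthy \cite[Theorem 3.1]{AM00}: every irreducible complete Pick kernel has the form
\begin{equation}\label{form}
k(z,w)=\frac{f(z)\overline{f(w)}}{1-\la b(z),b(w)\ra},
\end{equation}
where $f:X\to\mathbb C\setminus\{0\}$ and $b$ maps $X$ into the open unit ball of a Hilbert space $\cK$. Inner products are linear in the first variable.

\subsection{Grammians}\label{gram}

Given points $z_1,\dots,z_n$ in the open unit ball of $\cK$, we write
\begin{equation}\label{notation}
A_{ij}=1-\la z_i,z_j\ra,\qquad a_i=A_{ii},\qquad
G_{ij}=\frac{\sqrt{a_ia_j}}{A_{ij}},\qquad g_{ij}=|G_{ij}|^2 .
\end{equation}
The Hermitian matrix $G=[G_{ij}]$ is the \emph{Grammian} of the points. Expanding $\|z_i-z_j\|^2$ gives
\begin{equation}\label{real}
2\operatorname{Re}A_{ij}=a_i+a_j+\|z_i-z_j\|^2 .
\end{equation}
Thus $g_{ij}\le 1=g_{ii}$.

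We need two facts from linear algebra. By the Schur product theorem, $P\circ Q\ge0$ whenever $P,Q\ge0$. By Gershgorin's theorem, every Hermitian matrix $H$ satisfies
\[
H\ge \min_i\Big(H_{ii}-\sum_{j\ne i}|H_{ij}|\Big)\,I .
\]

\section{The proof of Theorem \ref{main} and further remarks}

In the next two statements, $z_1,\dots,z_n$ are arbitrary points of the open unit ball of $\cK$, and the notation is that of \eqref{notation}.

\begin{lemma}\label{factor}
For each $t>0$ and $1\le m\le n$ there is an $n\times n$ matrix $B=B^{(m)}$ such that, for all $i$ and $j$,
\begin{itemize}
\item[\rm(a)] $B\ge0$ and $G\circ B\le G$;
\item[\rm(b)] $|B_{ij}|\le1$ and $|B_{im}|\le ta_m/|A_{im}|$;
\item[\rm(c)] $B_{mm}=\dfrac{t}{1+t}$ and $B_{ii}\ge\dfrac{1-g_{im}}{1+tg_{im}}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\alpha=(1+t)a_m$ and $v_i=A_{im}+ta_m$. By \eqref{real},
\begin{equation}\label{vbound}
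|v_i|^2\ge|A_{im}|^2+ta_ia_m=|A_{im}|^2(1+tg_{im})>0 .
\end{equation}
Define
\[
B_{ij}=1-\frac{\alpha A_{ij}}{v_i\overline{v_j}} .
\]

(a) With $x_i=z_i-z_m$ we have
\[
v_i=\alpha-\la x_i,z_m\ra,\qquad
A_{ij}=a_m-\la x_i,z_m\ra-\la z_m,x_j\ra-\la x_i,x_j\ra .
\]
Consequently,
\[
v_iB_{ij}\overline{v_j}=v_i\overline{v_j}-\alpha A_{ij}
=\alpha ta_m+\la x_i,z_m\ra\la z_m,x_j\ra+\alpha\la x_i,x_j\ra .
\]
Each of the three terms on the right defines a positive semi-definite matrix, so $B\ge0$. Also,
\[
G-G\circ B=\alpha\left[\frac{\sqrt{a_i}}{v_i}\cdot\frac{\sqrt{a_j}}{\overline{v_j}}\right]_{i,j}\ge0 .
\]

(b) Since $B\ge0$ and its diagonal entries are at most $1$, we have $|B_{ij}|\le 1$. Since $v_m=\alpha$, we have $B_{im}=1-A_{im}/v_i=ta_m/v_i$, and $|v_i|\ge|A_{im}|$ by \eqref{vbound}.

(c) The formula for $B_{im}$ gives $B_{mm}=t/(1+t)$. By \eqref{vbound},
\[
B_{ii}=1-\frac{(1+t)a_ma_i}{|v_i|^2}
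\ge1-\frac{(1+t)g_{im}}{1+tg_{im}}=\frac{1-g_{im}}{1+tg_{im}} .\qedhere
\]
\end{proof}

\begin{proposition}\label{lower}
Suppose that $C>0$ and $0<\delta\le1$ satisfy
\[
\sum_{j}g_{ij}\le C\quad\text{and}\quad\prod_{j\ne i}(1-g_{ij})\ge\delta
\qquad(1\le i\le n).
\]
Then $G\ge\dfrac{\delta^2}{8C}\,I$.
\end{proposition}

\begin{proof}
Let $t>0$, and put $F=B^{(1)}\circ\dots\circ B^{(n)}$. If $P\ge0$, then part (a) of the lemma and the Schur product theorem give $G\circ P\ge G\circ B^{(m)}\circ P$. Hence
\[
G\ge G\circ B^{(1)}\ge G\circ B^{(1)}\circ B^{(2)}\ge\dots\ge G\circ F .
\]
By part (c), and because $g_{ii}=1$,
\[
F_{ii}\ge t\delta\prod_{m=1}^n\frac1{1+tg_{im}}\ge t\delta e^{-Ct}\ge t\delta-Ct^2 .
\]
For $i\ne j$ we keep only the factors with $m=j$ and $m=i$. Part (b) gives
\[
|F_{ij}|\le|B^{(j)}_{ij}|\,|B^{(i)}_{ji}|\le\frac{t^2a_ia_j}{|A_{ij}|^2}=t^2g_{ij},
\]
so that $\sum_{j\ne i}|G_{ij}F_{ij}|\le Ct^2$. As $G_{ii}=1$, Gershgorin's theorem shows that
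\[
G\ge G\circ F\ge(t\delta-2Ct^2)\,I .
\]
Take $t=\delta/(4C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $k$ as in \eqref{form}. Fix $n$, and let $G$ be the Grammian of the points $z_i=b(\lambda_i)$, $1\le i\le n$. With $\gamma_i=f(\lambda_i)/\sqrt{a_i}$ we have
\[
k(\lambda_i,\lambda_j)=\gamma_i\,G_{ij}\,\overline{\gamma_j}.
\]
So the unit vectors $u_i=k_{\lambda_i}/\overline{\gamma_i}$ satisfy $\la u_j,u_i\ra=G_{ij}$. By (C), the operator $R:\cH\to\mathbb C^n$, $Rh=(\la h,u_i\ra)_{i=1}^n$, satisfies $\|R\|^2\le C$. Therefore
\[
G=RR^*\le CI\qquad\text{and}\qquad\sum_jg_{ij}=\|Ru_i\|^2\le C .
\]
By (S), $1-g_{ij}=d(\lambda_i,\lambda_j)^2\ge\varepsilon^2$ for $j\ne i$, whence
\[
\prod_{j\ne i}\frac1{1-g_{ij}}=\prod_{j\ne i}\Big(1+\frac{g_{ij}}{1-g_{ij}}\Big)\le e^{C/\varepsilon^2}.
\]
Proposition \ref{lower}, with $\delta=e^{-C/\varepsilon^2}$, now yields $M^2G\ge\frac98CI$.

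Let $W=\operatorname{diag}(w_1,\dots,w_n)$. Then $WGW^*\le CI\le M^2G$. Multiplying the $(i,j)$ entry of $M^2G-WGW^*$ by $\gamma_i\overline{\gamma_j}$, we obtain \eqref{pick}. The points $\lambda_i$ are distinct by (S), so the Pick property provides a multiplier of norm at most $M$ with the prescribed values at $\lambda_1,\dots,\lambda_n$. Any pointwise cluster point of these multipliers as $n\to\infty$ has norm at most $M$ and takes the value $w_i$ at every $\lambda_i$.
\end{proof}

\begin{remark}\label{geometry}
The formula for $B^{(m)}$ has a geometric origin. Identify $\cK$ with $\cK\oplus0\subset\cK\oplus\mathbb C$, and move $z_m$ to the point
\[
p=\frac{1}{1+ta_m}\Big(z_m,\ \sqrt{ta_m(1+ta_m)}\Big).
\]
Let $\Phi_p$ be the involutive automorphism of the ball that exchanges $p$ and $0$. The identity for $1-\la\Phi_p(z),\Phi_p(w)\ra$ in \cite[Theorem 2.2.2]{Rud} shows that $B^{(m)}_{ij}=\la\Phi_p(z_i),\Phi_p(z_j)\ra$. Thus $F$ records the inner products of the values of a tensor product of Blaschke factors. For $t=0$ this product vanishes at every $z_i$. The displacement is chosen so that $\Phi_p(z_m)$ has length about $\sqrt t$ and is orthogonal to $\Phi_p(0)$, which produces the decay in part (b) of Lemma \ref{factor}.
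\end{remark}

\begin{remark}
It is also shown in \cite{AHMR} that the interpolant can be chosen to depend linearly on the data. This follows from Theorem \ref{main} by an averaging argument of Varopoulos (see \cite[Section VII.2]{Gar}), which we include for completeness.

Fix $n$, and let $\omega$ be a primitive $n$th root of unity. For $1\le r\le n$, choose a multiplier $\varphi_r$ of norm at most $M$ with $\varphi_r(\lambda_j)=\omega^{rj}$ for $j\le n$. The functions $\psi_j=\frac1n\sum_r\omega^{-rj}\varphi_r$ satisfy $\psi_j(\lambda_i)=\delta_{ij}$ for $i,j\le n$. Let $T_j$ denote multiplication by $\psi_j$. Parseval's identity gives
\[
\sum_j\|T_jh\|^2=\frac1n\sum_r\|\varphi_rh\|^2\le M^2\|h\|^2,
\]
and in the same way $\sum_j\|T_j^*h\|^2\le M^2\|h\|^2$. By the Cauchy--Schwarz inequality,
\[
\Big\|\sum_{j\le n}w_j\psi_j^2\Big\|_{\Mult(\cH)}\le M^2\|w\|_\infty .
\]
Now let $n\to\infty$ along a subnet on which each $\psi_j^2$ converges pointwise, say to $\theta_j$. Then $\theta_j(\lambda_i)=\delta_{ij}$, and all finite sums $\sum_jw_j\theta_j$ obey the same bound. In particular, $\sum_j|\theta_j(z)|\le M^2$ for all $z\in X$. Hence $w\mapsto\sum_jw_j\theta_j$ is a linear interpolation operator from $\ell^\infty$ to $\Mult(\cH)$ of norm at most $M^2$.
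\end{remark}

\begin{remark}
Proposition \ref{lower} does not require an upper bound for $\|G\|$. Suppose only that $\prod_{j\ne i}d(\lambda_i,\lambda_j)^2\ge\delta>0$ for all $i$. Then $\sum_jg_{ij}\le1+\log(1/\delta)$, so every finite section of the Grammian satisfies
\[
G\ge\frac{\delta^2}{8\,(1+\log(1/\delta))}\,I .
\]
That such sequences have Grammians bounded below was proved in \cite[Theorem 1.1]{CDH}, using \cite{MSS}. That theorem holds under the weaker hypothesis of strong separation, which the present argument does not cover.
\end{remark}

\end{document}
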